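\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PV}{\mathcal{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Mixed Monge--Amp\`ere measures of convex functions]{On the vanishing of mixed complex Monge--Amp\`ere measures of convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32W20, 52A39; Secondary 32U05, 32A26, 32A60}
\keywords{Mixed Monge--Amp\`ere measure, mixed pseudovolume, convex body, exponential sum, Koszul complex, random holomorphic function}

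\begin{document}

\begin{abstract}
Let $u_1,\dots,u_k$ be convex functions on $\C^n$. We prove that $dd^cu_1\wedge\dots\wedge dd^cu_k=0$ if and only if some $p$ of them are, up to affine terms, functions of $p-1$ complex linear forms. No regularity or growth condition is imposed. This answers a question of Kazarnovskii, who proved the piecewise linear case. It follows that the mixed pseudovolume of $n$ convex bodies in $\C^n$ is positive exactly when the bodies contain segments whose directions are linearly independent over $\C$. We also bound the mixed pseudovolume above and below by powers of the largest determinant of such segments. The lower bounds come from a comparison principle for mixed Monge--Amp\`ere measures of continuous plurisubharmonic functions, whose hypotheses involve only partial sums of the functions on coordinate subspaces.
\end{abstract}

\maketitle

\section{Introduction}

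\subsection{Mixed Monge--Amp\`ere measures and pseudovolumes}

We write $dd^c=\frac i\pi\partial\db$, so that $dd^c\log|\zeta|$ is the unit mass at $0\in\C$. A convex function on $\C^n$ is continuous and plurisubharmonic. For such functions Bedford and Taylor [BT] defined the closed positive current $dd^cu_1\wedge\dots\wedge dd^cu_k$, which for $k=n$ is called the mixed Monge--Amp\`ere measure.

By a convex body we mean a nonempty compact convex set $K$ of complex linear forms on $\C^n$; it may have empty interior. Its support function is $h_K(z)=\max_{\xi\in K}\re\xi(z)$. Up to a positive factor depending only on $n$, the mixed pseudovolume of $K_1,\dots,K_n$ is
$$\PV(K_1,\dots,K_n)=\int_{|z|<1}dd^ch_{K_1}\wedge\dots\wedge dd^ch_{K_n}.$$
Kazarnovskii [K1, K2] introduced it in order to count zeros of exponential sums. If $K_j$ is the convex hull of a finite set $\Lambda_j$ of linear forms, then $n$ sums $\sum_{\xi\in\Lambda_j}\gamma_{j,\xi}e^{\xi(z)}$ with independent standard complex Gaussian coefficients have on average $(\PV(K_1,\dots,K_n)+o(1))\rho^n$ common zeros in the ball of radius $\rho$. When the forms have real coefficients, $\PV$ is proportional to the mixed volume, so it plays for exponential sums the part that the mixed volume plays in Bernstein's theorem. It also gives a unitarily invariant valuation [Al]. A detailed account is given by Silipo [Si].

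For example, if $K_j=[-z_j,z_j]$, then $h_{K_j}=|\re z_j|$ and the measure is $\pi^{-n}$ times Lebesgue measure on $i\R^n$. This is the density of the common zeros of $\cosh z_1,\dots,\cosh z_n$. On the other hand, the segments $[-z_1,z_1]$ and $[-iz_1,iz_1]$ have mixed pseudovolume zero in $\C^2$, although their directions are independent over $\R$.

\subsection{When does a mixed pseudovolume vanish?}

The mixed volume of $n$ convex bodies in $\R^n$ is positive if and only if they contain segments with independent directions [Sc, Theorem 5.1.8]. The complex analogue for polytopes was stated in [K1]. Kazarnovskii proved it, more generally for convex piecewise linear functions, in [K3, Theorem 2.5] and [K4], and Silipo gave another proof for polytopes [Si, Corollary 5.2]. Kazarnovskii asked whether the criterion holds for arbitrary convex functions [K3, Question 1]. The case of arbitrary convex bodies is the first of the open questions in [Si, Section 12].

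It is easy to see that degenerate families give zero, and the problem is the converse. For mixed volumes the converse follows at once from monotonicity under inclusion. The pseudovolume is not monotone when $n\ge2$, and the Alexandrov--Fenchel inequality fails for it in general [Si]. Nor does the polytopal case pass to the limit, since it gives no lower bound independent of the number of faces.

\subsection{The vanishing criterion}

Call a complex linear form $\xi$ a subgradient of a convex function $u:\C^n\to\R$ if $u-\re\xi$ attains its infimum. Let $L(u)$ be the complex span of the differences of subgradients of $u$. Since $u$ is the supremum of its supporting affine functions, $L(u)$ is the smallest complex space of linear forms such that $u$ is the sum of a real affine function and a function of these forms.

\begin{theoremA}
Let $u_1,\dots,u_k:\C^n\to\R$ be convex, $1\le k\le n$. Then $dd^cu_1\wedge\dots\wedge dd^cu_k\ne0$ if and only if
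\begin{equation}\label{hall}
\dim_\C\sum_{j\in I}L(u_j)\ge|I|\qquad\text{for every }I\subset\{1,\dots,k\}.
\end{equation}
\end{theoremA}

This gives a positive answer to Kazarnovskii's question.

\subsection{Convex bodies}

For convex bodies $K_1,\dots,K_n$ put
$$\delta(K_1,\dots,K_n)=\max\{|\det(e_1,\dots,e_n)|:\ e_j\in K_j-K_j\},$$
where the determinant is taken over $\C$.

\begin{theoremB}
One has $\PV(K_1,\dots,K_n)>0$ if and only if the bodies $K_j$ contain segments whose directions are linearly independent over $\C$. More precisely, there are constants $c_n,C_n>0$ such that, if every $K_j$ has diameter at most $1$ and $\delta=\delta(K_1,\dots,K_n)$, then
$$c_n\,\delta^{\,n(n+2)}\ \le\ \PV(K_1,\dots,K_n)\ \le\ C_n\,\delta^{\,2^{1-n}}.$$
\end{theoremB}

The first assertion settles the question in [Si]. The lower bound also adds to the known result for polytopes: it bounds the density of zeros of a random exponential system from below, independently of the number of terms. Since $\delta$ is monotone, the two bounds give a weak substitute for monotonicity. If $K_j\subset K_j'$ and all diameters are at most $1$, then $\PV(K_1,\dots,K_n)\le C\,\PV(K_1',\dots,K_n')^{\alpha}$, with $C,\alpha>0$ depending only on $n$.

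\subsection{Plurisubharmonic functions}

For $I\subset\{1,\dots,n\}$ let $\C^I=\{z:z_j=0\text{ for }j\notin I\}$ and $u_I=\sum_{j\in I}u_j$.

\begin{theoremC}
Let $u_1,\dots,u_n$ be continuous plurisubharmonic functions on a domain $\Omega\subset\C^n$ containing $0$, and let $\mu=dd^cu_1\wedge\dots\wedge dd^cu_n$. For every nonempty $I$ let $v_I$ be continuous and plurisubharmonic on $\Omega\cap\C^I$.

\emph{(a)} If each function $u_I-v_I$ on $\Omega\cap\C^I$ has a strict local minimum at $0$, then $0$ belongs to the support of $\mu$.

\emph{(b)} If $\Omega=\C^n$ and each function $u_I-v_I$ tends to $+\infty$ at infinity in $\C^I$, then $\mu\ne0$.
\end{theoremC}

For $u_1=\dots=u_n$ this follows from the comparison principle of [BT]. In general that principle shows that $(dd^c(u_1+\dots+u_n))^n\neq0$, but it does not say which terms of the expansion are nonzero. None of the $2^n-1$ hypotheses can be omitted (Example~\ref{ex:all}).

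The proof counts zeros. We choose holomorphic functions $F_j$ of size about $e^{Nu_j}$, whose number of common zeros in a polydisc is at most about $2N^n$ times its $\mu$-measure. We then show that no nonzero polynomial of degree less than a small multiple of $N$ vanishes at all these zeros. This rests on an integral formula whose kernel is built one coordinate subspace at a time, the functions $v_I$ making it exponentially small near the boundary. The tools are classical: Demailly's approximation [D1], the Ohsawa--Takegoshi theorem [OT], the expected number of zeros of Gaussian systems [EK, SZ, K5], an auxiliary polynomial as in Siegel's method, and the Koszul and Cauchy--Fantappi\`e forms used for division and interpolation in [Ho, Be, PTY, An].

\subsection{Organisation}

Section~\ref{s:prelim} records the results that we quote and states the main estimate, Theorem~\ref{thm:main}. Section~\ref{s:random} constructs the functions $F_j$, Section~\ref{s:ext} constructs the kernel, and Section~\ref{s:main} proves the estimate. Theorem C is deduced in Section~\ref{s:C}, and Theorems A and B in Section~\ref{s:AB}. Section~\ref{s:ex} contains examples and questions.

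\section{Preliminaries and the main estimate}\label{s:prelim}

We write $|z|$ for the Euclidean norm, $\|z\|=\max_j|z_j|$, $D(\rho)=\{\|z\|<\rho\}$, and $dV$ for Lebesgue measure. We abbreviate $I\setminus\{j\}$ to $I\setminus j$, and put $u_\emptyset=0$.

\subsection{Four classical results}

\emph{Continuity.} The product $dd^cu_1\wedge\dots\wedge dd^cu_k$ of continuous plurisubharmonic functions is defined inductively by $dd^cu\wedge T=dd^c(uT)$. It is symmetric, and weakly continuous under locally uniform convergence of the $u_j$. By the Chern--Levine--Nirenberg inequality, its mass on a compact set is bounded in terms of the suprema of the $|u_j|$ on a neighbourhood. See [BT] and [D2, Chapter III, \S3].

\emph{Extension} [OT]. Let $\varphi$ be plurisubharmonic on a polydisc $D$ and let $H$ be an affine hyperplane. A holomorphic function $b$ on $D\cap H$ with $\int_{D\cap H}|b|^2e^{-\varphi}<\infty$ extends to a holomorphic function $a$ on $D$ with $\int_D|a|^2e^{-\varphi}\le C\int_{D\cap H}|b|^2e^{-\varphi}$. The constant depends only on the dimension and diameter of $D$.

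\emph{Approximation} [D1, Proposition 3.1]. Let $u$ be continuous and plurisubharmonic on a polydisc, and let $(\sigma_{N,l})_l$ be an orthonormal basis of the holomorphic functions in $L^2(e^{-2Nu}dV)$. The series $\sum_l|\sigma_{N,l}|^2$ converges locally uniformly, and $\frac1{2N}\log\sum_l|\sigma_{N,l}|^2\to u$ locally uniformly as $N\to\infty$.

\emph{Expected number of zeros} (Crofton's formula; see [K5], and also [EK, SZ]). Let $\sigma_j:\Omega\to\C^{d_j}\setminus\{0\}$, $1\le j\le n$, be holomorphic maps on a domain of $\C^n$. Let $F_j=\sum_l\gamma_{j,l}\sigma_{j,l}$, with independent standard complex Gaussian coefficients. Almost surely the Jacobian determinant of $F=(F_1,\dots,F_n)$ is nonzero at every zero of $F$, and for every compact set $X\subset\Omega$,
\begin{equation}\label{crofton}
\E\,\#\{z\in X:F(z)=0\}=\int_Xdd^c\log|\sigma_1|\wedge\dots\wedge dd^c\log|\sigma_n|.
\end{equation}

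\subsection{The main estimate}

\begin{theorem}\label{thm:main}
Let $0<r<R$ and $m>0$. Let $u_1,\dots,u_n$, and $v_I$ for $\emptyset\ne I\subset\{1,\dots,n\}$, be continuous plurisubharmonic functions on $D(3R)$. Put $g_\emptyset=m$, $g_I=\max(v_I-u_I,0)$ for $I\ne\emptyset$, and
$$\Pi_I=\{z\in\overline D(2R):\ |z_j|\le r\text{ for }j\notin I\}.$$
Suppose that for every nonempty $I$:

\emph{(i)} $g_I(z)=0$ whenever $z\in\Pi_I$ and $\|z\|\ge R$;

\emph{(ii)} $g_I\ge g_{I\setminus j}$ on $\Pi_{I\setminus j}$, for every $j\in I$.

\noindent Then $\mu=dd^cu_1\wedge\dots\wedge dd^cu_n$ satisfies
$$\mu(\overline D(2R))\ \ge\ \frac12\left(\frac m{n(2n+1)\log(4R/r)}\right)^n.$$
\end{theorem}

The data of this theorem are fixed in Sections~\ref{s:random} to \ref{s:main}, and $N$ is a large integer. We write $X\preceq Y$ if $X\le\kappa_NY$, where $\log\kappa_N=o(N)$ and the sequence $\kappa_N$ depends only on the fixed data. In particular it does not depend on the points $z,w$ that occur below. If $W$ is continuous on a compact set, uniform continuity gives
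\begin{equation}\label{uc}
e^{NW(z')}\preceq e^{NW(z)}\qquad\text{for }\|z-z'\|\le2/N.
\end{equation}

\section{Koszul forms and random systems}\label{s:random}

\subsection{The forms}

Let $F=(F_1,\dots,F_n)$ be holomorphic and let $s_1,\dots,s_n$ be smooth positive functions. Put $f_j=F_j/s_j$ and $f=(f_1,\dots,f_n)$. Outside the zero set of $F$ put $\psi_j=\bar f_j/(s_j|f|^2)$, so that $\sum_jF_j\psi_j=1$. For a sequence $I=(j_1,\dots,j_p)$ with $p\ge1$, define the $(0,p-1)$-form
$$U_I=(p-1)!\sum_{\nu=1}^p(-1)^{\nu-1}\psi_{j_\nu}\,\db\psi_{j_1}\wedge\dots\wedge\widehat{\db\psi_{j_\nu}}\wedge\dots\wedge\db\psi_{j_p}.$$
It is alternating in the indices. A subset $I$ is regarded as an increasing sequence. These are the standard Cauchy--Fantappi\`e forms of the Koszul complex [PTY, An], and we recall the two properties that we need.

\begin{lemma}\label{lem:koszul}
Outside the zero set of $F$ one has $\sum_jF_jU_{(j)}=1$ and $\db U_I=\sum_{j\notin I}F_jU_{(j,I)}$. If $z_0$ is a zero of $F$ with nonzero Jacobian determinant, and $Q$ is holomorphic and vanishes to order at least $2n+1$ at $z_0$, then $QU_I$ extends to a $C^1$ form near $z_0$.
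\end{lemma}

\begin{proof}
The first identity is $\sum F_j\psi_j=1$. Differentiating it gives $\sum F_j\db\psi_j=0$. Hence $\sum_jF_jU_{(j,I)}=p!\,\db\psi_{j_1}\wedge\dots\wedge\db\psi_{j_p}=\db U_I$, and the terms with $j\in I$ vanish. Near $z_0$ we have $|f|\ge c|z-z_0|$, so the derivatives of order $l$ of $\psi_j$ are $O(|z-z_0|^{-1-l})$. Thus $U_I=O(|z-z_0|^{1-2p})$ and its first derivatives are $O(|z-z_0|^{-2p})$. As $p\le n$, the form $QU_I$ and its first derivatives tend to zero at $z_0$.
\end{proof}

\subsection{A system with few zeros}

\begin{proposition}\label{prop:system}
For every large $N$ one can choose $F$ and $s_1,\dots,s_n$ on $D(5R/2)$ so that the Jacobian determinant of $F$ is nonzero at its zeros, and:

\emph{(a)} the number $Z_N$ of zeros of $F$ in $\overline D(2R)$ is at most $\big(2\mu(\overline D(2R))+o(1)\big)N^n$;

\emph{(b)} $|F_j|\preceq e^{Nu_j}$ on $D(2R)$;

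\emph{(c)} $\int_{D(2R)}|U_I|\,e^{Nu_I}\,dV\preceq1$ for every nonempty $I$.
\end{proposition}

\begin{proof}
Apply the approximation theorem to $u_j$ on $D(3R)$ and keep sufficiently many terms of the series. This gives holomorphic maps $\sigma_j:D(3R)\to\C^{d_j}$, depending on $N$, with $e^{Nu_j}\preceq|\sigma_j|\preceq e^{Nu_j}$ on $\overline D(11R/4)$. Cauchy's estimate on polydiscs of radius $1/N$, together with \eqref{uc}, gives $|d\sigma_j|\preceq|\sigma_j|$ on $D(5R/2)$. Put $s_j=|\sigma_j|$ and let $F$ be the Gaussian system in \eqref{crofton}.

The functions $N^{-1}\log s_j$ are plurisubharmonic and converge uniformly to $u_j$ on $D(5R/2)$. By \eqref{crofton} and weak continuity, $\E Z_N\le(\mu(\overline D(2R))+o(1))N^n$. By Markov's inequality, (a) holds with probability at least $\frac12$.

At each point, $f(z)$ is a standard Gaussian vector of $\C^n$. Therefore $\int_{D(5R/2)}|f|^2dV\le CN$ with probability at least $1-1/N$. On this event, the submean inequality for $|F_j|^2=s_j^2|f_j|^2$ on polydiscs of radius $1/N$ gives (b).

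For (c), put $G=|df|+|f|\sum_j|d\log s_j|$. Then $|\psi_j|\le s_j^{-1}|f|^{-1}$ and $|\db\psi_j|\le Cs_j^{-1}G|f|^{-2}$. For $|I|=p$ it follows that
$$|U_I|\,e^{Nu_I}\preceq G^{p-1}|f|^{1-2p}.$$
At each point $df$ is a centred Gaussian vector, and $|d\sigma_j|\preceq|\sigma_j|$ gives $\E|df|^2\preceq1$ and $|d\log s_j|\preceq1$. So $\E G^q\preceq1$ for every fixed $q\geq0$. Moreover $\E|f|^{-q}$ is a finite constant for $0\le q<2n$. Since $2p-1<2n$, H\"older's inequality gives $\E(G^{p-1}|f|^{1-2p})\preceq1$, uniformly on $D(2R)$. By Fubini's theorem and Markov's inequality, (c) holds for all $I$ with probability at least $1-1/N$. For large $N$ the three events occur together with positive probability.
\end{proof}

We fix such a system for each large $N$.

\section{Extension along coordinate subspaces}\label{s:ext}

For $w\in D(r)$ let $E_I=w+\C^I$. Thus $E_\emptyset=\{w\}$, and $E_{I\setminus j}$ is the hyperplane $z_j=w_j$ of $E_I$. All estimates in this section are uniform in $w$.

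\begin{lemma}\label{lem:ext}
Fix $r<\rho'<\rho\le2R$ and a continuous plurisubharmonic function $W$ on $D(3R)$. Let $I\ne\emptyset$. For $j\in I$ let $b_j$ be holomorphic on $E_{I\setminus j}\cap D(\rho)$ with $|b_j|\preceq e^{NW}$, and suppose that any two of these functions agree where both are defined. Then there is a holomorphic function $a$ on $E_I\cap D(\rho')$ which agrees with every $b_j$ and satisfies $|a|\preceq e^{NW}$.
\end{lemma}

\begin{proof}
Two operations preserve the bound $\preceq e^{NW}$, at the cost of decreasing the radius by an arbitrarily small fixed amount. The first is extension from one hyperplane $E_{I\setminus j}$ to $E_I$. For this, apply the Ohsawa--Takegoshi theorem with $\varphi=2NW$, then the submean inequality on polydiscs of radius $1/N$, and then \eqref{uc}. The second is division by $z_l-w_l$ of a function vanishing on $z_l=w_l$. Where $|z_l-w_l|\ge1/N$ this loses at most a factor $N$. Elsewhere the bound follows from the maximum principle on the disc $|z_l-w_l|\le1/N$ and \eqref{uc}.

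We start from $a=0$ and treat the hyperplanes in turn. Suppose that $a$ agrees with $b_l$ for all $l$ in a subset $J\subset I$, and let $j\in I\setminus J$. By compatibility, the function $b_j-a$ on $E_{I\setminus j}$ vanishes on $z_l=w_l$ for each $l\in J$. Divide it by $\prod_{l\in J}(z_l-w_l)$, extend the quotient to $E_I$, multiply by the same product, and add the result to $a$. The new function agrees with $b_l$ for all $l\in J\cup\{j\}$. The total number of operations depends only on $n$, so the final radius can be taken to be $\rho'$.
\end{proof}

\begin{proposition}\label{prop:kernel}
For every $w\in D(r)$ there are holomorphic functions $a_I$ on $E_I\cap D(3R/2)$ such that $a_\emptyset=1$ and, for $I\ne\emptyset$,
\begin{align}
a_I&=F_j\,a_{I\setminus j}&&\text{on }E_{I\setminus j}\cap D(3R/2),\quad j\in I,\label{compat}\\
|a_I(z)|&\preceq e^{-Nm}e^{Nu_I(z)}&&\text{if }R\le\|z\|<3R/2.\label{small}
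\end{align}
\end{proposition}

\begin{proof}
Put $W_I=u_I+g_I-m$. Then $W_\emptyset=0$, and for $I\ne\emptyset$ the function $W_I=\max(u_I,v_I)-m$ is continuous and plurisubharmonic. Put $\rho_p=2R-pR/(2n)$. By induction on $p=|I|$ we construct $a_I$ on $E_I\cap D(\rho_p)$, satisfying the identity in \eqref{compat} in this larger polydisc and the bound $|a_I|\preceq e^{NW_I}$.

For $j\in I$ let $b_j=F_ja_{I\setminus j}$ on $E_{I\setminus j}\cap D(\rho_{p-1})$. This set is contained in $\Pi_{I\setminus j}$. By Proposition~\ref{prop:system}(b) and hypothesis (ii),
$$|b_j|\preceq e^{N(u_j+W_{I\setminus j})}=e^{N(u_I+g_{I\setminus j}-m)}\le e^{NW_I}.$$
For $j\ne l$, both $b_j$ and $b_l$ restrict to $F_jF_la_{I\setminus\{j,l\}}$ on $E_{I\setminus\{j,l\}}$. Lemma~\ref{lem:ext} now provides $a_I$. Finally, hypothesis (i) gives $W_I=u_I-m$ at the points considered in \eqref{small}.
\end{proof}

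The products $\prod_{j\in I}F_j$ also satisfy \eqref{compat}. What the proposition adds is the factor $e^{-Nm}$ in \eqref{small}.

\section{Proof of the main estimate}\label{s:main}

Fix a smooth function $\chi$ with compact support in $D(3R/2)$, equal to $1$ near $\overline D(R)$. For $I=(j_1,\dots,j_p)$ put
$$\eta_I=\frac{dz_{j_1}}{2\pi i(z_{j_1}-w_{j_1})}\wedge\dots\wedge\frac{dz_{j_p}}{2\pi i(z_{j_p}-w_{j_p})},\qquad\eta_\emptyset=1.$$
This form is locally integrable on $E_I$. For a compactly supported $(0,p-1)$-form $\alpha$ of class $C^1$ on $E_I$, the Cauchy--Pompeiu formula in each variable gives
\begin{equation}\label{pompeiu}
\int_{E_I}\db\alpha\wedge\eta_I=(-1)^p\sum_{\nu=1}^p(-1)^{\nu-1}\int_{E_{I\setminus j_\nu}}\alpha\wedge\eta_{I\setminus j_\nu},
\end{equation}
where integration over $E_\emptyset$ is evaluation at $w$.

\begin{proposition}\label{prop:formula}
Let $Q$ be a polynomial vanishing to order at least $2n+1$ at every zero of $F$ in $\overline D(2R)$. Then for every $w\in D(r)$,
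$$|Q(w)|\le\sum_{I\ne\emptyset}\left|\int_{E_I}Q\,a_I\,\db\chi\wedge U_I\wedge\eta_I\right|.$$
\end{proposition}

\begin{proof}
Put $S_0=Q(w)$ and, for $1\le p\le n$,
$$S_p=\sum_{|I|=p}\int_{E_I}\chi\,Q\,a_I\,\db U_I\wedge\eta_I,\qquad B_p=\sum_{|I|=p}\int_{E_I}Q\,a_I\,\db\chi\wedge U_I\wedge\eta_I.$$
By Lemma~\ref{lem:koszul}, the form $\alpha=\chi Qa_IU_I$ is of class $C^1$ on $E_I$. Apply \eqref{pompeiu} to it and sum over $|I|=p$. Using \eqref{compat} and $(-1)^{\nu-1}U_I=U_{(j_\nu,I\setminus j_\nu)}$, we obtain
$$S_p+B_p=(-1)^p\sum_{|J|=p-1}\int_{E_J}\chi\,Q\,a_J\Big(\sum_{j\notin J}F_jU_{(j,J)}\Big)\wedge\eta_J=(-1)^pS_{p-1}.$$
The last equality follows from the identities of Lemma~\ref{lem:koszul}, which after multiplication by $Q$ hold by continuity at the zeros of $F$ as well. The same lemma gives $S_n=0$. Hence $|S_0|\le|B_1|+\dots+|B_n|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
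Let $d=\lfloor Z_N^{1/n}\rfloor$. The polynomials of degree at most $d$ in each variable form a space of dimension $(d+1)^n>Z_N$. So one of them, $P\ne0$, vanishes at all zeros of $F$ in $\overline D(2R)$. Put $Q=P^{2n+1}$, normalised by $\sup_{D(2R)}|Q|=1$.

On the support of $\db\chi$ we have $\|z\|\ge R$. Proposition~\ref{prop:formula} and \eqref{small} therefore give
$$|Q(w)|\preceq e^{-Nm}\sum_{I\ne\emptyset}\int_{(w+\C^I)\cap D(2R)}\frac{|U_I(z)|\,e^{Nu_I(z)}}{\prod_{j\in I}|z_j-w_j|}\,dV(z),\qquad w\in D(r).$$
The functions $a_I$ no longer appear, so their dependence on $w$ is irrelevant. We integrate over $w\in D(r)$. For $j\notin I$, the variable $w_j=z_j$ completes the integral over $w+\C^I$ to an integral over a subset of $D(2R)$. For $j\in I$, the integral of $|z_j-w_j|^{-1}$ over $|w_j|<r$ is at most $2\pi r$. By Proposition~\ref{prop:system}(c),
\begin{equation}\label{upperQ}
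\int_{D(r)}|Q|\,dV\preceq e^{-Nm}.
\end{equation}

A polynomial of degree at most $l$ in one variable satisfies $\sup_{|\zeta|\le t\rho}|q|\le t^l\sup_{|\zeta|\le\rho}|q|$ for $t\ge1$. Applying this in each variable, and then the submean inequality, we get
\begin{equation}\label{lowerQ}
(4R/r)^{-n(2n+1)d}\le\sup_{D(r/2)}|Q|\le C\int_{D(r)}|Q|\,dV,
\end{equation}
with $C$ independent of $N$. Together, \eqref{upperQ} and \eqref{lowerQ} give
$$Nm\le n(2n+1)\log(4R/r)\,Z_N^{1/n}+o(N).$$
Insert Proposition~\ref{prop:system}(a), divide by $N$, and let $N\to\infty$.
\end{proof}

\section{The mixed comparison principle}\label{s:C}

\begin{proof}[Proof of Theorem C]
Extend $v_I$ by composing it with the coordinate projection onto $\C^I$. Put $\varphi_I=u_I-v_I$ and $\varphi_\emptyset=0$. In case (a), take any $R$ so small that $D(3R)\subset\Omega$ and that $0$ is the only minimum point of each $\varphi_I$ on $X_I=\C^I\cap\overline D(2R)$. In case (b), put $X_I=\C^I$. After adding constants to the $v_I$, we have $\min_{X_I}\varphi_I=0$ in both cases. The sets $Y_I(c)=\{z\in X_I:\varphi_I(z)\le c\}$ are compact.

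We claim that there are $c_0,\dots,c_n>0$, and in case (b) a radius $R$, such that for $|I|=p\ge1$ and $J=I\setminus j$, $j\in I$,
\begin{equation}\label{levels}
Y_I(c_p)\subset D(R),\qquad\varphi_I<c_p-c_{p-1}\ \text{ on }Y_J(c_{p-1}).
\end{equation}
In case (a), the sets $Y_I(c)$ shrink to $\{0\}$ as $c\to0$, and all the $\varphi_I$ vanish at $0$. So we can choose $c_n,c_{n-1},\dots,c_0$ in this order, each sufficiently small. In case (b), we take $c_0=1$ and choose $c_1,\dots,c_n,R$ in this order, each sufficiently large.

By \eqref{levels}, and since $\varphi_J\ge0$ on $X_J$, the compact sets
\begin{gather*}
\{z\in\overline D(2R):\ \|z\|\ge R,\ \varphi_I\le c_p\},\\
\{z\in\overline D(2R):\ \varphi_J\le c_{p-1},\ c_p-\varphi_I\le c_{p-1}-\varphi_J\}
\end{gather*}
are disjoint from $\C^I$ and from $\C^J$, respectively. For small $r>0$ they are therefore disjoint from $\Pi_I$ and from $\Pi_J$. Replace $v_I$ by $v_I+c_{|I|}$ and put $m=c_0$. Then $g_I=\max(c_{|I|}-\varphi_I,0)$ for every $I$, including $I=\emptyset$, and the two disjointness statements give hypotheses (i) and (ii) of Theorem~\ref{thm:main}. Hence $\mu(\overline D(2R))>0$. This proves (b), and it proves (a) because $R$ can then be arbitrarily small.
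\end{proof}

\section{Convex functions and convex bodies}\label{s:AB}

\subsection{A minorant}

The measure $dd^c|\re\zeta|$ is $1/\pi$ times length on the imaginary axis. Therefore
$$\beta(\zeta)=|\re\zeta|-\frac1\pi\int_{-1}^1\log|\zeta-it|\,dt+2$$
is continuous and subharmonic on $\C$. It satisfies $\beta\ge1$ on the closed unit disc, and $\beta(\zeta)-|\re\zeta|\to-\infty$ as $\zeta\to\infty$. So there is $A\ge2$, depending only on $n$, such that for every nonempty $I$ the sum $\sum_{j\in I}(\beta(\zeta_j)-|\re\zeta_j|)$ is at most $A$ everywhere, and at most $0$ when $\max_{j\in I}|\zeta_j|\ge A$.

\begin{lemma}\label{lem:convex}
Let $u_1,\dots,u_n$ be continuous plurisubharmonic functions on $\C^n$ with $u_j\ge|\re z_j|$, and let $\mu$ be their mixed Monge--Amp\`ere measure. Let $t_0=1$, and let $t_1,\dots,t_n$ satisfy
$$t_p\ge At_{p-1}+\max_{\overline D(At_{p-1})}(u_1+\dots+u_n).$$
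Then $\mu(\overline D(2At_n))\ge\frac12\big(n(2n+1)\log(4At_n)\big)^{-n}$. In particular $\mu\ne0$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:main} with $r=m=1$, $R=At_n$, and $v_I=t_p\sum_{j\in I}\beta(z_j/t_p)$ for $|I|=p$. By the choice of $A$, we have $g_I\le At_p$ everywhere, and $g_I=0$ when $\max_{j\in I}|z_j|\ge At_p$. This gives (i).

For (ii), let $J=I\setminus j$, and let $z\in\Pi_J$ satisfy $g_J(z)>0$. Then $\|z\|\le At_{p-1}$ and $g_J(z)\le At_{p-1}$, and this is also true for $J=\emptyset$. Since $\|z\|\le t_p$, we have $v_I(z)\ge t_p$. As the $u_l$ are nonnegative, $g_I(z)\ge t_p-u_I(z)\ge At_{p-1}\ge g_J(z)$.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem A]
Suppose that \eqref{hall} fails for $I$. Up to affine terms, the functions $u_j$ with $j\in I$ are pulled back by one linear map to $\C^q$, where $q<|I|$. The same holds for their convolutions with a smooth kernel. The product of the corresponding $|I|$ smooth $(1,1)$-forms is zero, and weak continuity gives $dd^cu_1\wedge\dots\wedge dd^cu_k=0$.

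Now suppose that \eqref{hall} holds. By Rado's theorem [Ra], a finite family of sets of vectors has linearly independent representatives if any $p$ of the sets together span a space of dimension at least $p$. So there are subgradients $\xi_j,\xi_j'$ of $u_j$ such that the forms $(\xi_j-\xi_j')/2$, $1\le j\le k$, are independent over $\C$. We take them as the first $k$ coordinates. For a constant $C$,
$$u_j+C\ge\max(\re\xi_j,\re\xi_j')=\tfrac12\re(\xi_j+\xi_j')+|\re z_j|.$$
After subtracting affine functions we may thus assume that $u_j\ge|\re z_j|$. Put $u_j=|\re z_j|$ for $j>k$. By Lemma~\ref{lem:convex} the product of all $n$ currents $dd^cu_j$ is nonzero. Hence so is the product of the first $k$.
\end{proof}

\subsection{The bounds for the pseudovolume}

\begin{proof}[Proof of Theorem B]
Both $\PV$ and $\delta$ are invariant under translations of each body and homogeneous in each body. So the first assertion follows from the inequalities. Write $h_j=h_{K_j}$ and $B(\rho)=\{|z|<\rho\}$. Constants $C$ below depend only on $n$. By Hadamard's inequality, $\delta\le1$.

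For the lower bound, assume $\delta>0$ and choose $e_j\in K_j-K_j$ with $|\det(e_1,\dots,e_n)|=\delta$. Translate $K_j$ so that it contains $\pm e_j/2$, and use the coordinates $\zeta_j=e_j(z)/2$. Then $|\re\zeta_j|\le h_j\le|z|$. The vectors of the basis dual to $e_1,\dots,e_n$ have norm at most $1/\delta$, so $|z|\le\Lambda\|\zeta\|$ with $\Lambda=2n/\delta$. Lemma~\ref{lem:convex} therefore applies in the coordinates $\zeta$, with $t_p=(A(1+n\Lambda))^p$. The polydisc $\|\zeta\|\le2At_n$ lies in $B(\rho)$, where $\rho=3A\Lambda t_n\le C\delta^{-(n+1)}$, and $\log(4At_n)\le C/\delta$. Since the $h_j$ are positively homogeneous,
$$\rho^n\,\PV(K_1,\dots,K_n)=\int_{B(\rho)}dd^ch_1\wedge\dots\wedge dd^ch_n\ge C^{-1}\delta^n.$$
This is the lower bound.

For the upper bound, translate so that $0\in K_j$. Among the bases of the complex span of $K_j$ which are contained in $K_j$, choose one, $(e_{j,l})_l$, whose determinant has the largest modulus. By Cramer's rule, all coordinates of points of $K_j$ in this basis have modulus at most $1$. Put $\omega_j=\sum_li\,de_{j,l}\wedge d\bar e_{j,l}$. Let $\tilde h_j$ be the convolution of $h_j$ with a smooth probability density supported near $0$. The form $2\partial\tilde h_j$ takes its values in $K_j$, so $i\partial\tilde h_j\wedge\db\tilde h_j\le n\omega_j$. For $0\le p\le n$ put
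$$M_p=\int_{B(p+1)}\omega_1\wedge\dots\wedge\omega_p\wedge dd^c\tilde h_{p+1}\wedge\dots\wedge dd^c\tilde h_n.$$
For $p\ge1$ let $T$ be this product with the factor $\omega_p$ omitted. Let $\theta\ge0$ be a fixed smooth function, equal to $1$ on $B(p)$ and compactly supported in $B(p+1)$. Integration by parts and the Cauchy--Schwarz inequality give
$$M_{p-1}\le\int\theta\,dd^c\tilde h_p\wedge T\le C\Big(\int i\partial\theta\wedge\db\theta\wedge T\Big)^{1/2}\Big(\int_{B(p+1)}\omega_p\wedge T\Big)^{1/2}\le CM_p^{1/2}.$$
In the last step the first integral is bounded by the Chern--Levine--Nirenberg inequality. Expanding $\omega_1\wedge\dots\wedge\omega_n$ gives $M_n\le C\delta^2$, so $M_0\le C\delta^{2^{1-n}}$. As the smoothing is removed, this bound passes to the weak limit, because $B(1)$ is open.
\end{proof}

\section{Examples and open questions}\label{s:ex}

\begin{example}\label{ex:all}
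Each hypothesis of Theorem C is needed. Fix $I_0$ with $|I_0|=p\ge1$. For $j\in I_0$ put $\ell_j=pz_j-\sum_{l\in I_0}z_l$ and $u_j=|\ell_j|^2$, and for $j\notin I_0$ put $u_j=|z|^2$. The principal minors of size $q<p$ of the matrix of the $\ell_j$ equal $p^{q-1}(p-q)\ne0$. So $u_I$ is positive definite on $\C^I$ for every nonempty $I\ne I_0$, and one may take $v_I=0$. But $\sum_{j\in I_0}\ell_j=0$, so $\mu=0$.
\end{example}

\begin{example}
Convexity cannot be replaced by plurisubharmonicity in Theorem A. The function $u=|z_1+z_2^2|^2$ satisfies $dd^cu\wedge dd^cu=0$. The kernel of its Levi form is not constant, so it is not a function of one linear form, even up to a pluriharmonic term.
\end{example}

\begin{example}
The size of the polydisc in Lemma~\ref{lem:convex} must depend on upper bounds for the $u_j$. With $x_j=\re z_j$ and $M>0$, put $u_1=\max(|x_1|,M(x_2-1))$ and $u_2=|x_2-2|+2$. Then $u_j\ge|x_j|$, and the values at the origin do not depend on $M$. However, $\mu$ is supported on $\{x_2=2,\ |x_1|=M\}$.
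\end{example}

We do not know the best exponents in Theorem B. For $n\ge2$, the segments joining $0$ to $z_1$, $(iz_1+\varepsilon z_2)/2$, $z_3,\dots,z_n$ have $\delta=\varepsilon/2$ and $\PV=O(\varepsilon^2)$, so the exponent in the lower bound is at least $2$. It would also be interesting to know whether the mixed pseudovolume is monotone under inclusion up to a factor depending only on $n$. Finally, our proof does not decide whether a nonzero mixed Monge--Amp\`ere measure of convex functions of arbitrary growth on $\C^n$ must have infinite total mass.

\end{document}
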